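\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title[Graded point counts on plane curves]{Graded Point Counts for the Curves $X^a=Y^b$: Rogers--Ramanujan Identities and Jacobi Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gap}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\ee}{\mathsf e}
\newcommand{\hh}{\mathsf h}
\newcommand{\qq}{\mathsf q}
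\newcommand{\ind}{\mathbf 1}
\newcommand{\bs}{\boldsymbol}
\newcommand{\defn}{\textbf}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
For coprime $a,b>1$, the weighted number of commuting nilpotent pairs with $X^a=Y^b$ over a finite field is a Rogers--Ramanujan product. This was proved by Lau and Ono for $a=3$, and by Huang, Lau, and Ono in general. We count such pairs on $\Z/m$-graded vector spaces, for every $m$. Up to interchanging $a$ and $b$, the count is finite exactly when $m\mid a$ or $(a,m)=(2,4)$. In every finite case it equals both an explicit Eulerian series and an explicit theta quotient in $m$ variables, and it is essentially a Jacobi form. For $m=a$ it gives the unspecialized vacuum character of $\widehat{\mathfrak{sl}}_a$ at level $b$. We also obtain a Jacobi form from $\varphi(X^m,Y)=0$ for every reduced plane curve germ $\varphi$ not divisible by its first variable.
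\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $(x;q)_n:=\prod_{j=0}^{n-1}(1-xq^j)$, $(q)_n:=(q;q)_n$, and $\theta(x;q):=(x;q)_\infty(q/x;q)_\infty$. The product sides of the Rogers--Ramanujan identities
\[
\sum_{n\geq0}\frac{q^{n^2}}{(q)_n}=\frac1{\theta(q;q^5)}
\qquad\text{and}\qquad
\sum_{n\geq0}\frac{q^{n^2+n}}{(q)_n}=\frac1{\theta(q^2;q^5)},
\]
and of the Andrews--Gordon identities \cite{Andrews}, are specialized characters of an affine Lie algebra \cite{LM}. Before specialization, such characters are Jacobi forms in several variables \cite[Ch.~13]{Kac}. Identities of this kind have recently been found to count matrices over finite fields. We show that point counts also see the additional variables.

Let $k$ be a field with $Q$ elements, put $q:=1/Q$, and let $a,b>1$ be coprime. Let $\Gamma:=\langle a,b\rangle\subset\N$, with \defn{gap set} $\Gap:=\N\setminus\Gamma$ and largest gap $f:=ab-a-b$, and put $L:=a+b$. Let $\mathcal C$ be the set of functions $\bs n:\Z\to\N$ supported on $\Gap$ such that $n_i\leq n_j$ whenever $i,j\in\Gap$ and $j-i\in\Gamma$. For $\bs n\in\mathcal C$, let
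\[
\Pi(\bs n):=\prod_{i\in\Gap}\frac{(q)_{n_i-n_{i-a-b}}}{(q)_{n_i-n_{i-a}}(q)_{n_i-n_{i-b}}}.
\]
Let $M_n^{a,b}$ be the set of commuting nilpotent pairs of $n\times n$ matrices over $k$ with $X^a=Y^b$. Huang, Jiang, and Oblomkov (HJO) \cite{HJO} wrote $(q)_\infty\sum_n|M_n^{a,b}|/|\GL_n(k)|$ as an Eulerian series $Z_{a,b}(q)$ indexed by $\mathcal C$, and they conjectured that
\begin{equation}\label{eq:HJO}
Z_{a,b}(q)=P_{a,b}(q):=(q)_\infty\prod_{i\geq1}(1-q^i)^{-\min\{a,b,\dist(ai,L\Z)\}-\ind_{L\mid i}}.
\end{equation}
For $a=2$ this is an Andrews--Gordon identity. Four cases with $a=3$ were settled in \cite{HLOP}, and Lau and Ono \cite{LO} proved \eqref{eq:HJO} for $a=3$ and all $b$. Huang, Lau, and Ono \cite{HLO} then proved the whole conjecture, and Oblomkov \cite{Ob} deduced a modular product formula for every plane branch with residue field $k$. All of these identities have one variable.

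The parametrization $(X,Y)=(t^b,t^a)$ grades the curve modulo any $m\geq1$. For $\bs d\in\N^{\Z/m}$, let $V=\bigoplus V_i$ with $V_i=k^{d_i}$. Let $M_{\bs d}^{a,b}$ be the set of commuting nilpotent pairs on $V$ with
\[
X^a=Y^b,\qquad XV_i\subseteq V_{i+b},\qquad YV_i\subseteq V_{i+a}.
\]
The \defn{graded point count} is
\begin{equation}\label{eq:S}
S_{a,b}^{(m)}(\bs y):=\sum_{\bs d}|M^{a,b}_{\bs d}|\prod_{i\in\Z/m}\frac{y_i^{d_i}}{|\GL_{d_i}(k)|}
\qquad(y_0y_1\cdots y_{m-1}=1).
\end{equation}

We first define its sum side. For a Laurent polynomial $g=\sum g_it^i$, put
\[
\bar g(t):=g(1/t),\qquad\langle g\rangle:=\sum_{m\mid i}g_i,\qquad\bs y^g:=\prod_iy_{i\bmod m}^{g_i}.
\]
Let $\Z^m_0$ be the set of integer vectors of length $m$ with sum $0$. To $\bs p\in\Z_0^m$ and $\bs n=(\bs n^0,\ldots,\bs n^{m-1})\in\mathcal C^m$ attach $p:=\sum_{j=0}^{m-1}p_jt^j$ and $\nu:=\sum_{i,j}n_i^jt^{i+j}$. Put
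\[
H(t):=\sum_{i\in\Gamma}t^i=\frac{1-t^{ab}}{(1-t^a)(1-t^b)},
\]
so that $Hp$ is a polynomial, and define
\begin{align*}
\mathcal Q(\bs p,\bs n)&:=\langle Hp\bar p+\bar p\nu-t^fp\bar\nu\rangle
+\sum_{j,j'=0}^{m-1}\ \sum_{\substack{e\geq0\\ e\equiv j-j'\ (m)}}\ \sum_{i\in\Z}
(n^j_i-n^j_{i-a})(n^{j'}_{i+e}-n^{j'}_{i+e+b}),\\
Z_{a,b}^{(m)}(\bs y;q)&:=\frac1{(q)_\infty^{m-1}}\sum_{\bs p,\bs n}\bs y^{-Hp-\nu}\,q^{\mathcal Q(\bs p,\bs n)}\prod_{j=0}^{m-1}\Pi(\bs n^j).
\end{align*}
For $m=1$ this is $Z_{a,b}(q)$.

The theta side is defined in two cases. If $a=m\ell$, write $y_{bi}=z_{i+1}/z_i$, with indices modulo $m$. For $j\in\Z$ and $1\leq i\leq m$, put
\begin{equation}\label{eq:xikappa}
\xi_{jm+i}:=q^j/z_i,\qquad\kappa_{jm+i}:=i+\lceil jL/\ell\rceil,
\end{equation}
and let
\begin{equation}\label{eq:WK}
P_{a,b}^{(m)}(\bs y;q):=\frac{(q)_\infty\displaystyle\sum_{\bs j\in\Z_0^a}\det_{1\leq r,s\leq a}\Bigl(\xi_r^{Lj_r+\kappa_r-\kappa_s}q^{\ell(Lj_r^2/2-\kappa_sj_r)}\Bigr)}{(q^\ell;q^\ell)_\infty^a\prod_{1\leq r<s\leq a}\theta(\xi_s/\xi_r;q^\ell)}.
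\end{equation}
If $(a,m)=(2,4)$, write $\bs y=(vv_0,\,v_1/v,\,v/v_0,\,1/(vv_1))$ and $\vartheta(x):=\sum_{j\in\Z}x^jq^{j^2/2}$, and let
\begin{align}
G_b(v)&:=\frac{\vartheta(v)}{\vartheta(-v)\,\theta(v^2;q^2)}\sum_{r\in\Z}v^{Lr}q^{Lr^2/2-r}(1-v^2q^{2r}),\label{eq:Gb}\\
P_{2,b}^{(4)}(\bs y;q)&:=\frac{\vartheta(v_0)\vartheta(v_1)G_b(v)+\vartheta(-v_0)\vartheta(-v_1)G_b(-v)}{2(q)_\infty^3}.\label{eq:P4}
\end{align}
The apparent poles of these expressions are removable. With $q=e^{2\pi i\tau}$, we call a function \defn{essentially Jacobi} if its product with some rational power of $q$ is a weakly holomorphic Jacobi form of weight $0$, with character, on a congruence subgroup.

\begin{theorem}\label{thm:main}
Let $a,b>1$ be coprime, and let $m\geq1$.

\noindent(1) The count $S_{a,b}^{(m)}(1,\ldots,1)$ is finite if and only if, after interchanging $a$ and $b$ if necessary, $m\mid a$ or $(a,m)=(2,4)$.

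\noindent(2) In these cases the series converge absolutely for all $\bs y$, and
\[
(q)_\infty\,S_{a,b}^{(m)}(\bs y)=Z_{a,b}^{(m)}(\bs y;q)=P_{a,b}^{(m)}(\bs y;q).
\]
The second equality holds for every $0<q<1$.

\noindent(3) The function $P_{a,b}^{(m)}$ is essentially Jacobi.
\end{theorem}

One specialization gives an infinite product for each divisor of $a$. Its case $m=1$ is \eqref{eq:HJO}, which our proof does not assume.

\begin{corollary}\label{cor:product}
Let $m\mid a$, and take $y_0=q^{1-1/m}$ and $y_i=q^{-1/m}$ for $i\neq0$. Then
\[
Z_{a,b}^{(m)}(\bs y;q)=(q)_\infty\prod_{i\geq1}(1-q^{i/m})^{-\min\{a,b,\dist(ai/m,L\Z)\}-\ind_{L\mid i}}.
\]
\end{corollary}

\begin{example}
The cusp $X^2=Y^3$ has a finite count exactly for $m\leq4$. For $m=2$ and $y=y_1$, Theorem~\ref{thm:main} reads
\[
\frac1{(q)_\infty}\sum_{\substack{c\in\Z\\ n_0,n_1\geq0}}\frac{y^{3c+n_1-n_0}q^{3c^2+2c(n_1-n_0)+n_0^2+n_1^2}}{(q)_{n_0}(q)_{n_1}}
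=\frac{\sum_{j\in\Z}q^{5j^2+j}(y^{-5j}-y^{5j+1})}{(q)_\infty\,\theta(y;q)}.
\]
This is the known fermionic formula \cite{LP} for the level $3$ vacuum character of $\widehat{\mathfrak{sl}}_2$. Corollary~\ref{cor:product} gives $S_{2,3}^{(2)}=1/\bigl((x;x)_\infty\theta(x^2;x^5)\bigr)$ with $x=q^{1/2}$. Thus the graded cusp produces the second Rogers--Ramanujan product.
\end{example}

When $m\mid a$, we may rescale degrees so that $\deg X=1$ and $\deg Y=0$. This grading makes sense on many more curves. Let $\varphi\in k[[u,Y]]$ be a squarefree nonunit not divisible by $u$. Define $S^{(m)}_\varphi(\bs z)$ as in \eqref{eq:S}, using these degrees, the equation $\varphi(X^m,Y)=0$, and $y_i=z_{i+1}/z_i$.

\begin{theorem}\label{thm:curves}
For every such $\varphi$ and every $m\geq1$, the series $S^{(m)}_\varphi$ converges absolutely, and the following hold.

\noindent(1) If $\varphi=\varphi_1\varphi_2$, then $S^{(m)}_\varphi=S^{(m)}_{\varphi_1}S^{(m)}_{\varphi_2}$.

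\noindent(2) Let $\varphi$ be irreducible, and let $d$ be the order of $\varphi(0,Y)$. There are a periodic function $\varepsilon$ and a rational quadratic polynomial $B$ on $\Z_0^d$, both independent of $m$, such that $B$ has positive semidefinite quadratic part and
\begin{equation}\label{eq:curves}
S^{(m)}_\varphi(\bs z)=\frac1{(q)_\infty^{md}}\sum_{(c_{ij})\in\Z_0^{d\times m}}\varepsilon(\bs\nu)q^{B(\bs\nu)}\prod_{i,j}z_j^{c_{ij}}q^{c_{ij}^2/2},
\qquad\nu_i:=\sum_jc_{ij}.
\end{equation}
They are computed by the recursion \eqref{eq:cable}--\eqref{eq:extension}.

\noindent(3) If $\varphi$ has $\beta$ irreducible factors, then the resulting expression for $(q)_\infty^\beta S_\varphi^{(m)}$ is essentially Jacobi.
\end{theorem}

\begin{remark}
Formula \eqref{eq:WK} holds for $\varphi=u^\ell-Y^b$ whenever $\gcd(\ell,b)=1$, even if $\gcd(m,b)>1$ (Proposition~\ref{prop:character}). Taking $\ell=1$ shows that every integrable vacuum character of $\widehat{\mathfrak{sl}}_m$ is a normalized point count. We do not classify the convergent gradings of a general plane curve. Theorem~\ref{thm:main}(1) shows that Theorem~\ref{thm:curves} needs some restriction on the grading.
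\end{remark}

\subsection*{New ideas}

We approximate the count by a mass of graded lattices and evaluate that mass in several ways. The main step is a transfer formula for orbital integrals (Theorem~\ref{thm:transfer}). We solve it by a $b\times b$ determinant whose shape does not depend on the rank of the lattices. This makes it possible to iterate along a resolution of the singularity and then let the rank tend to infinity. The classification comes from a different argument: convergence forces an inequality for finite modules, and a module with at most three cyclic summands violates it in each remaining case.

Several ingredients come from earlier work. For $m=1$, Lemma~\ref{lem:lattice} is due to HJO and, with the Haar measure proof, to Oblomkov \cite{Ob}. Section~\ref{subsec:sum} is a graded version of the cell count in \cite{HJO}. The transfer method goes back to Waldspurger \cite{Wal}. Kivinen and Tsai \cite{KT} recast it using the theorem of He and Nie and obtained a Dyck path formula for tame regular semisimple elements. Oblomkov \cite{Ob} applied it to lattice chains of any rank, through the ring called $A'$ below, and announced the Dyck path formula in that generality. We prove the form that we need. The passage from paths to cylindric partitions by Cramer's rule follows \cite{HLO}. For $\ell=1$, our determinant corresponds to Warnaar's affine Jacobi--Trudi formula \cite{War}, and its limit to the Hall--Littlewood formula for vacuum characters in \cite{Kir,NY}.

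Section~\ref{sec:background} states the results that we quote, and Section~\ref{sec:proof} contains the proofs.

\section{Hecke algebras, flags, and cylindric partitions}\label{sec:background}

We use the notation $h_j$, $p_\rho$, $s_\lambda$, $P_\lambda$ of \cite{Mac} for symmetric functions.

\subsection{Hecke algebras}
Let $\widetilde W$ be the extended affine Weyl group of $\GL_r$. An element $x$ is \defn{straight} if $\len(x^j)=j\len(x)$ for all $j\geq1$.

\begin{proposition}[He--Nie \cite{HN}; see also {\cite[\S2]{He}}]\label{prop:HN}
Every $w\in\widetilde W$ can be carried to an element $vx$ of the following form by conjugations by simple reflections, none of which increases the length. The element $v$ lies in a finite standard parabolic subgroup $W_J$, and $x$ is straight, is shortest in $W_JxW_J$, and satisfies $xJx^{-1}=J$.
\end{proposition}

For $\gamma\in\GL_N(k)$, let $\Fl_\gamma$ be the sum of $\prod z_i^{\dim U_i/U_{i-1}}$ over the $\gamma$-stable flags $0=U_0\subseteq U_1\subseteq\cdots$ exhausting $k^N$. Then $\Fl_\gamma=\sum_\lambda\psi^\lambda(\gamma)s_\lambda$, where the $\psi^\lambda$ are the unipotent characters. If $\mathsf T_v$ is a standard basis element of the Hecke algebra of $\mathfrak S_N$, then the trace of $\gamma\mathsf T_v$ on functions on complete flags is
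\begin{equation}\label{eq:bitrace}
\sum_\lambda\psi^\lambda(\gamma)\chi^\lambda(\mathsf T_v),
\end{equation}
where each $\chi^\lambda(\mathsf T_v)$ is a polynomial in $Q$ \cite[Chs.~8--10]{GP}. Two further facts follow directly from the definition. The average of $\Fl_\gamma$ over $\GL_N(k)$ is $h_N$. If the characteristic polynomial of $\gamma$ is squarefree, with irreducible factors of degrees $\rho_1,\rho_2,\ldots$, then $\Fl_\gamma=p_\rho$.

\subsection{Three \texorpdfstring{$q$}{q}-series results}

\begin{proposition}[HJO \cite{HJO}; see also {\cite[\S2.2]{HLO}}]\label{prop:flags}
Let $\bs n\in\mathcal C$ with $n_f\leq N$, and put $\hat n_i:=n_i+N\ind_{i\in\Gamma}$. The number of families of subspaces $U_i\subseteq k^N$, $i\in\Z$, with $\dim U_i=\hat n_i$ and $U_i\subseteq U_{i+a}\cap U_{i+b}$ is
\[
\prod_{i\in\Gap}\qbinom{\hat n_{i+b}-\hat n_{i-a}}{\hat n_i-\hat n_{i-a}}_Q
=Q^{\sum_{i\in\Z}(\hat n_i-\hat n_{i-a})(\hat n_{i+b}-\hat n_i)}\,\frac{(q)_N}{(q)_{N-n_f}}\,\Pi(\bs n).
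\]
\end{proposition}

The next statement combines the description of $\widehat{\mathfrak{gl}}_a$-characters by coloured cylindric partitions with the Weyl--Kac formula and its principal specialization \cite[Chs.~10--11]{Kac}.

\begin{proposition}[\cite{JMMO,GK,Tingley}; see also {\cite[Theorem~3.22]{FFNR}}]\label{prop:cylinder}
Let $L>a\geq2$. Let $(\kappa_r)$ be strictly increasing integers with $\kappa_{r+a}=\kappa_r+L$. Let $\xi_r>0$ satisfy $\xi_{r+a}=x\xi_r$, where $0<x<1$. Summing over the tuples of partitions $(\lambda^{(r)})_{r\in\Z/a}$ with $\lambda_i^{(r)}<\lambda_i^{(r+1)}+\kappa_{r+1}-\kappa_r$ for all $r,i$, we have
\[
\sum_{\bs\lambda}\prod_{r,i}\Bigl(\frac{\xi_{r+i}}{\xi_{r+i-1}}\Bigr)^{\lambda_i^{(r)}}
=\frac{\sum_{\bs j\in\Z_0^a}\det\bigl(\xi_r^{Lj_r+\kappa_r-\kappa_s}x^{Lj_r^2/2-\kappa_sj_r}\bigr)}{(x;x)_\infty^a\prod_{1\leq r<s\leq a}\theta(\xi_s/\xi_r;x)}.
\]
If all the ratios $\xi_{r+1}/\xi_r$ equal $w$, then this is
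$(w^L;w^L)_\infty^{a-1}(w;w)_\infty^{-a}\prod_{r<s}\theta(w^{\kappa_s-\kappa_r};w^L)$.
\end{proposition}

Put $\mathsf g_j:=\sum_i\qbinom ji_q$ and
\[
\Xi(\bs x):=\prod_i\frac{1+x_i}{1-x_i}\prod_{i<j}\frac{1-qx_ix_j}{1-x_ix_j}.
\]

\begin{proposition}[Macdonald; Rains--Warnaar]\label{prop:Littlewood}
For $b\geq1$ and finitely many variables $x_i$, we have
\[
\sum_{\lambda_1\leq b}P_\lambda(\bs x;q)\prod_{s=1}^{b-1}\mathsf g_{\lambda'_s-\lambda'_{s+1}}
=\sum_{\epsilon_i=\pm1}\Xi(\bs x^{\bs\epsilon})\prod_ix_i^{b(1-\epsilon_i)/2}.
\]
\end{proposition}

This is one of the bounded Littlewood identities in \cite{RW}. It also follows on multiplying Macdonald's formula for $\sum_{\lambda_1\leq b-1}P_\lambda$ \cite[III.5, Ex.~5]{Mac} by $\prod(1+x_i)$ and applying the Pieri rule \cite[III, (3.2)]{Mac}.

\section{Proofs of the main theorems}\label{sec:proof}

The variables $y_i$ and $z_i$ are positive until the final proof. Unless we say otherwise, ``graded'' means $\Z/m$-graded, and $\Hom$, $\End$, $\Aut$ refer to maps of degree $0$.

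\subsection{From matrices to lattices}

Let $R$ be $k[[t^a,t^b]]$ or $k[[X,Y]]/(\varphi(X^m,Y))$, graded as above. By the orbit--stabilizer theorem, the point count is
$S=\sum_M\bs y^{\dim M}/|\Aut M|$, summed over the isomorphism classes of finite graded $R$-modules.

The ring $\cK:=R[1/X]$ has a unit in each degree, and its degree $0$ part $E$ is a product of local fields. A \defn{lattice} of rank $N$ is a finitely generated graded $R$-submodule that spans $\cK^N$. Its endomorphism ring is compact and open in $\mathrm M_N(E)$. Let $\vol$ be the additive Haar measure with $\vol\mathrm M_N(\cO_E)=1$. Let $F$ be the free module with $n$ generators in each degree, a lattice of rank $N=mn$. The relative dimension vector $[F:\Lambda]\in\Z^m$ depends on the isomorphism class of $\Lambda$ only, up to multiples of $(1,\ldots,1)$. Hence we may define
\begin{equation}\label{eq:Sn}
S_n:=\sum_{[\Lambda]\text{ of rank }mn}\bs y^{[F:\Lambda]}\,\frac{\vol\End F}{\vol\Aut\Lambda}.
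\end{equation}

\begin{lemma}\label{lem:lattice}
The sequence $S_n$ increases to $S\in(0,\infty]$.
\end{lemma}

\begin{proof}
Fix a lattice $\Lambda\subseteq F$. The sublattices of $F$ isomorphic to $\Lambda$ correspond to the cosets $g\Aut\Lambda$ of injective maps in $\Hom(\Lambda,F)$. The volume of such a coset is
\[
|\det g|^N\vol\Aut\Lambda=\bigl(|F/\Lambda|/|F/g\Lambda|\bigr)^n\vol\Aut\Lambda.
\]
Now $\Hom(\Lambda,F)$ consists of $n$ copies of the ungraded dual of $\Lambda$. Since $R$ is Gorenstein, it contains $\End F$ with index $|F/\Lambda|^n$. Summing over the cosets gives $\sum_g|F/g\Lambda|^{-n}=\vol\End F/\vol\Aut\Lambda$. As $|\Hom(F,M)|=|M|^n$, we obtain
\[
S_n=\sum_{\Lambda\subseteq F}\frac{\bs y^{\dim F/\Lambda}}{|F/\Lambda|^n}
=\sum_M\frac{\bs y^{\dim M}}{|\Aut M|}\cdot\frac{|\mathrm{Surj}(F,M)|}{|\Hom(F,M)|}.
\]
The last ratio increases to $1$ with $n$.
\end{proof}

For $R=k[[t^a,t^b]]$ we shall also use (completions of) $\Z$-graded lattices. Let $\hh(\Lambda,\Lambda')$ be the Hilbert series of the $R$-linear maps $\Lambda\to\Lambda'$ of all degrees, extended bilinearly to formal differences. Gorenstein duality gives the identity of rational functions $\hh(\Lambda,R)=-t^f\,\overline{\hh(R,\Lambda)}$. Lift the grading of $F$ to $\Z$ in any way. If $\mathsf D$ is a formal difference of rank $0$, then $\hh(R,\mathsf D)$ is a Laurent polynomial, and duality gives $\langle\hh(F,\mathsf D)+\hh(\mathsf D,F)\rangle=0$. Therefore, if $\Lambda=F+\mathsf D$ is a lattice, then
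\begin{equation}\label{eq:volEnd}
\vol\End F/\vol\End\Lambda=q^{\langle\hh(\Lambda,\Lambda)-\hh(F,F)\rangle}=q^{\langle\hh(\mathsf D,\mathsf D)\rangle}.
\end{equation}

\subsection{A transfer formula for orbital integrals}\label{subsec:transfer}

Fix coprime $\ell,b\geq1$. Define symmetric functions $\ee_j$, with $\ee_j=0$ for $j<0$, by
\begin{equation}\label{eq:ej}
\ee_j:=\sum_{c_1+c_2+\cdots=j}\ \prod_i\frac{z_i^{c_i}q^{c_i^2/2}}{(q)_{c_i}},
\qquad
\mathcal E(w):=\prod_i(wz_i;q)_\infty=\sum_j(-w)^jq^{-j/2}\ee_j.
\end{equation}
They freely generate the ring of symmetric functions, and $\sum h_jw^j=\mathcal E(qw)/\mathcal E(w)$. For $\bs\nu\in\Z^b$, let $\sgn(\bs\nu)$ be the sign of the map $i\mapsto i-\ell\nu_i$ of $\Z/b$ if it is bijective, and $0$ otherwise. Put
\begin{equation}\label{eq:Psi}
\Psi_N^{\ell,b}:=\sum_{\bs\nu\in\Z_0^b}\sgn(\bs\nu)\prod_{i=1}^bq^{(\ell\nu_i^2/2-i\nu_i)/b}\,\ee_{N+\nu_i},
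\end{equation}
and let $\sigma$ be the algebra homomorphism with $\sigma(\ee_N)=q^{\ell N^2/2}\Psi_N^{\ell,b}$.

Let $K=k((Y))$ and $\cO=k[[Y]]$. Give $G_r:=\GL_r(K)$ the Haar measure for which $\GL_r(\cO)$ has measure $1$. For $g\in G_r$, let
\[
\phi(g):=\sum_{g\cO^r=\Lambda_0\subseteq\Lambda_1\subseteq\cdots\subseteq\Lambda_m=\cO^r}\ \prod_{i=1}^mz_i^{\dim\Lambda_i/\Lambda_{i-1}},
\]
summed over chains of $\cO$-lattices. Call $g\in G_{N\ell}$ \defn{pure} if all its eigenvalues have valuation $b/\ell$. Identify $\cO^{N\ell}$ with $k[[s]]^N$, where $Y=s^\ell$, and put $V^i:=s^ik[[s]]^N$ and $\tau:=s^b$. Let $\cP$ be the stabilizer of all the $V^i$, and let $|\cP|$ be its measure. For $g\in\cP\tau$, let $\bar g\in\GL_N(k)$ be the action of $g^\ell Y^{-b}$ on $V^0/V^1$.

\begin{theorem}\label{thm:transfer}
Let $\mu$ be Haar measure on a conjugation-invariant open set of pure elements of $G_{N\ell}$, or the orbital measure of a pure element with unimodular centralizer. Then
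\begin{equation}\label{eq:transfer}
\int\phi\,d\mu=\frac{Q^{N^2\ell b/2}}{|\cP|}\int_{\cP\tau}\sigma(\Fl_{\bar g})\,d\mu(g),
\end{equation}
where the right side is evaluated at $z_1,\ldots,z_m$.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{lem:factor}
For $i=1,2$, let $\Omega_i\subset G_{r_i}$ be an open set defined by a condition on the characteristic polynomial, on which the determinant has valuation $e_i$. Suppose that the resultant of the two characteristic polynomials has constant finite valuation $\varrho$ on $\Omega_1\times\Omega_2$. Let $\Omega$ be the set of conjugates of the matrices $g_1\oplus g_2$ with $g_i\in\Omega_i$. Then
\[
\int_\Omega\phi=Q^{e_1r_2+e_2r_1-\varrho}\int_{\Omega_1}\phi\int_{\Omega_2}\phi.
\]
\end{lemma}

\begin{proof}
Put $r=r_1+r_2$. Each element of $\Omega$ has a unique invariant subspace on which it lies in $\Omega_1$. So it is conjugate to some $g=\left(\begin{smallmatrix}g_1&C\\0&g_2\end{smallmatrix}\right)$ by an element of $\GL_r(\cO)$, which is unique modulo the block triangular subgroup. For additive measures, the Jacobian of this parametrization is $|\det(C'\mapsto C'g_1-g_2C')|=q^\varrho$, and the Grassmannian has volume $(q)_r/(q)_{r_1}(q)_{r_2}$.

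Next we claim that $\int\phi(g)\,dC=\phi(g_1)\phi(g_2)$. A chain ending at $\cO^r$ induces chains $\Lambda'_\bullet$ in the subspace and $\Lambda''_\bullet$ in the quotient. Given these and $\Lambda_i$, there are $|\Hom_\cO(\Lambda''_{i-1},\Lambda'_i/\Lambda'_{i-1})|$ choices for $\Lambda_{i-1}$. So there are $Q^{e_1r_2}$ chains in all. For each of them, the $C$ with $g\cO^r=\Lambda_0$ form a coset of $\Hom_\cO(\cO^{r_2},\Lambda_0')$, which has volume $q^{e_1r_2}$. This proves the claim. The lemma follows because Haar measure on $G_r$ is $|\det g|^{-r}/(q)_r$ times additive measure.
\end{proof}

Put $\qq:=q^{1/\ell}$. For $\eta,\eta'\in\Z$, let
\[
T_{\eta\eta'}:=\qq^{\eta+b/2}\,h_{(\eta'-\eta+b)/\ell},
\]
where $h_j=0$ unless $j\in\N$. We write $T$ for the submatrix with $\eta,\eta'\geq0$.

\begin{lemma}\label{lem:det}
The series $\Delta(w):=\sum_N(-1)^Nq^{(\ell N^2-N)/2}\Psi_N^{\ell,b}w^{\ell N}$ satisfies
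\begin{equation}\label{eq:green}
\sum_{r\geq0}(T^r)_{00}w^r=\frac{\Delta(\qq w)}{\Delta(w)}.
\end{equation}
Consequently, $\sigma(h_N)=(T^{N\ell})_{00}$ and $\Delta(w)=\det(1-wT)$.
\end{lemma}

\begin{proof}
We work with formal Laurent series in $w^{1/b}$. Put $\alpha_j:=(-1)^jq^{-j/2}\ee_j$ and $\psi_\eta:=w^{\eta/b}\qq^{(\eta+b)^2/2b}$. For $i\in\Z/b$, let
\[
g_\eta^{(i)}:=\sum_{\substack{j\geq0\\ \eta+\ell j\equiv-i\ (b)}}\alpha_j\psi_{\eta+\ell j}.
\]
Since $\psi_\eta=w\qq^{\eta+b/2}\psi_{\eta-b}$ and $\sum_ch_c\alpha_{j-c}=q^j\alpha_j$, each $g^{(i)}$ solves
\begin{equation}\label{eq:eigen}
g_\eta=w\sum_{\eta'\in\Z}T_{\eta\eta'}g_{\eta'}\qquad(\eta\in\Z).
\end{equation}
Let $W_c(w):=\det(g^{(i')}_{c-i})_{1\leq i,i'\leq b}$. Expanding gives
$W_0=\sum_{\bs j\in\N^b}\sgn(\bs j)\prod_i\alpha_{j_i}\psi_{\ell j_i-i}$.
A nonzero term has $\sum j_i=bN$ for some $N$. Writing $j_i=N+\nu_i$, we have $\sgn(\bs j)=(-1)^{(b-1)N}\sgn(\bs\nu)$, and comparison with \eqref{eq:Psi} gives $W_0=\psi_{-1}\cdots\psi_{-b}\,\Delta(w)$. Also $\psi_{\eta+1}(w)=w^{1/b}\qq^{1+1/2b}\psi_\eta(\qq w)$, so that $W_1(w)=(-1)^{b-1}w\qq^{b+1/2}W_0(\qq w)$. Hence
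\[
(-1)^{b-1}W_1/W_0=w\qq^{b/2}\Delta(\qq w)/\Delta(w).
\]

Let $g_\eta$ be the determinant $W_0$ with its last row replaced by $(g_\eta^{(i')})_{i'}$. This solution of \eqref{eq:eigen} vanishes for $-b<\eta<0$, and it has $g_{-b}=W_0$ and $g_0=(-1)^{b-1}W_1$. Its restriction to $\N$ therefore satisfies $(1-wT)g=w\qq^{b/2}W_0\ind_{\eta=0}$. The order of $g_\eta$ in $w$ tends to infinity with $\eta$, so we may iterate this equation. This gives \eqref{eq:green}.

Since $\Delta(w)=\sigma\mathcal E(w^\ell)$, the right side of \eqref{eq:green} is $\sum\sigma(h_N)w^{\ell N}$. Finally, the traces of the powers of $T$ converge absolutely, so $\det(1-wT)$ is the coefficientwise limit of the determinants of finite sections. Deleting row and column $0$ from $T$ leaves $\qq T$. By Cramer's rule, $\det(1-wT)$ also satisfies \eqref{eq:green}, and this equation has only one solution with constant term $1$.
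\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
\emph{Step 1: \eqref{eq:transfer} holds for some linear map $\sigma'$ in place of $\sigma$, whose coefficients are rational functions of $Q^{1/2}$ independent of $k$ and $\mu$.}
Let $I\subset\cP$ be the Iwahori subgroup defined by the standard flag in every $V^i/V^{i+1}$. It is normalized by $\tau$, so $\tau$ has length $0$. Put $\mathsf T_w=\ind_{IwI}$. On the set where the determinant has valuation $Nb$, the function $\phi$ is a finite combination of the $\mathsf T_w$. The coefficients are nonnegative, and they are polynomials in $Q$ and $\bs z$ by the existence of Hall polynomials \cite[Ch.~II]{Mac}.

By Tonelli's theorem, $\mu(\mathsf T_w*\mathsf T_{w'})=\mu(\mathsf T_{w'}*\mathsf T_w)$. So for a simple reflection $\mathsf s$ we have
\[
\mu(\mathsf T_w)=\begin{cases}\mu(\mathsf T_{\mathsf sw\mathsf s}),&\len(\mathsf sw\mathsf s)=\len(w),\\
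Q\mu(\mathsf T_{\mathsf sw\mathsf s})+(Q-1)\mu(\mathsf T_{\mathsf sw}),&\len(\mathsf sw\mathsf s)<\len(w).\end{cases}
\]
By induction on length, we may replace $\phi$ by a combination of the $\mathsf T_{vx}$ of Proposition~\ref{prop:HN}. The $j$th power of an element of $IvxI$ lies in $IW_Jx^jI$, so its eigenvalues have the same valuations as those of $x$. Thus $\mu(\mathsf T_{vx})=0$ unless $x$ is pure. A pure straight element has length $0$, and so it equals $\tau$. The orbits of $\tau$ on the affine Dynkin diagram $\Z/N\ell$ are the classes modulo $N$, and $J$ misses one of them. After conjugating by an element of length $0$, we may assume that $IvI\subseteq\cP$.

Now average $\mathsf T_{v\tau}$ under conjugation by $\cP$. At $g\in\cP\tau$, the result is $[\cP:I]^{-1}$ times the number of tuples of complete flags $\mathcal F_i$ in $V^i/V^{i+1}$, $i\in\Z/\ell$, for which each pair $(\mathcal F_{i+b},g\mathcal F_i)$ has a prescribed relative position. Transport these flags to $V^0/V^1$ by powers of $g$ and $Y$. Their number is then the trace of $\bar g$ times a product of $\ell$ Hecke operators. By \eqref{eq:bitrace}, this is a linear function of $\Fl_{\bar g}$ with coefficients polynomial in $Q$.

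\emph{Step 2: $\sigma'$ is multiplicative.}
Let $\chi\in k[w]$ be monic and squarefree of degree $N$, with $\chi(0)\neq0$ and factor degrees $\rho$. Let $\Omega_\chi$ be the set of pure $g$ for which the characteristic polynomial of $g^\ell Y^{-b}$ reduces to $\chi^\ell$. The map $g\mapsto\bar g$ carries Haar measure on $\cP\tau$ to a uniform measure. So Step~1 gives
\[
\int_{\Omega_\chi}\phi=Q^{N^2\ell b/2}\,\sigma'(p_\rho)\Big/\prod_i(Q^{\rho_i}-1).
\]
Suppose that $\chi=\chi_1\chi_2$, with degrees $N_1,N_2$. By Hensel's lemma, $\Omega_\chi$ is the set $\Omega$ that Lemma~\ref{lem:factor} attaches to $\Omega_{\chi_1}$ and $\Omega_{\chi_2}$. Eigenvalues from different blocks have a difference of valuation $b/\ell$, so the factor in that lemma is $Q^{N_1N_2\ell b}$. Hence $\sigma'(p_\rho)=\prod\sigma'(p_{\rho_i})$. Every $\rho$ occurs once $Q$ is large, so this is an identity of rational functions, valid for all $Q$.

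\emph{Step 3: $\sigma'(h_N)=\sigma(h_N)$.}
Let $\alpha(r,e)$ be the integral of $\phi$ over the elements of $G_r$ whose eigenvalues all have valuation $e/r$. Sort the elements of $G_r$ by Newton polygon. Lemma~\ref{lem:factor} gives
\begin{equation}\label{eq:newton}
\int_{\operatorname{val}\det=e}\phi=\sum Q^{\sum_{i<j}r_ie_j}\prod_i\alpha(r_i,e_i),
\end{equation}
summed over the decompositions $(r,e)=\sum(r_i,e_i)$ with strictly increasing slopes $e_i/r_i$.

The sublattices of $\cO^r$ have generating function $\prod_{j=0}^{r-1}(1-Q^jz)^{-1}$. So the left side of \eqref{eq:newton} is the sum of the weights $\prod_jQ^{(j-1)c_j}h_{c_j}$ of the paths from $(0,0)$ to $(r,e)$ with steps $(1,c_1),\ldots,(1,c_r)$. Cut such a path at the vertices of its lower convex hull. This shows that \eqref{eq:newton} also holds when $\alpha(r,e)$ is replaced by the total weight of the paths weakly above their chord. As \eqref{eq:newton} determines $\alpha$ by induction on $r$, the two quantities agree.

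For $(r,e)=(N\ell,Nb)$, use the heights $\eta_j=\ell(c_1+\cdots+c_j)-bj\geq0$. The weight of a path becomes $Q^{N^2\ell b/2}\prod_jT_{\eta_{j-1}\eta_j}$. On the other hand, Step~1 gives $\alpha(N\ell,Nb)=Q^{N^2\ell b/2}\sigma'(h_N)$. Therefore $\sigma'(h_N)=(T^{N\ell})_{00}=\sigma(h_N)$ by Lemma~\ref{lem:det}. With Step~2, this proves that $\sigma'=\sigma$.
\end{proof}

\subsection{Arbitrary plane curves}\label{subsec:curves}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
(1) Here $\cK=\cK_1\times\cK_2$. A lattice is given by its intersection $\Lambda_1$ with $\cK_1^N$, its projection $\Lambda_2$ to $\cK_2^N$, and an element of $\Hom(\Lambda_2,\cK_1^N/\Lambda_1)$. Let $U$ be the $k((u))$-space of $k((X))$-linear maps $\cK_2^N\to\cK_1^N$ of degree $0$, and let $U_0$ consist of those that carry $\Lambda_2$ into $\Lambda_1$. Since $\Lambda_2$ is free over $k[[X]]$, the group above is the kernel of $\operatorname{ad}Y$ on $U/U_0$. The map $\operatorname{ad}Y$ is invertible on $U$, so this kernel has order $|\det\operatorname{ad}Y|^{-1}$, independently of $\Lambda_1$ and $\Lambda_2$. Taking $\Lambda_i=F_i:=F/\varphi_iF$ shows that the order is $|F_1/\varphi_2F_1|^n$. This is also the index of $\End F$ in $\End F_1\times\End F_2$. Hence \eqref{eq:Sn} is multiplicative, and we apply Lemma~\ref{lem:lattice}.

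(2) Let $A=k[[u,Y]]/(\varphi)$. Its fraction field is $E$, and $d=\dim_kA/uA$. Put $\delta=\dim_k\cO_E/A$ and
\[
\Psi_N(A,u):=q^{(\delta+d/2)N^2}\sum_{[\Lambda_\bullet]}\frac{\prod_iz_i^{\dim_k\Lambda_i/\Lambda_{i-1}}}{\vol\Aut\Lambda_\bullet},
\]
summed over the finitely many classes of chains of $A$-lattices $u\Lambda_m=\Lambda_0\subseteq\cdots\subseteq\Lambda_m$ in $E^N$. As $m$ varies, this defines a symmetric function, since it is a combination of the $\Fl_\gamma$.

A graded $R$-lattice with components $\Lambda^{(i)}$ amounts to the chain $\Lambda_i=X^{m-i}\Lambda^{(i)}$. If $[F:\Lambda]=\bs d$, then $\dim\Lambda_i/\Lambda_{i-1}=dn+d_{i-1}-d_i$. The ring $\End F$ consists of the block matrices over $A$ that are triangular modulo $u$, so its volume is $q^{\delta N^2+d\binom m2n^2}$. Thus
\begin{equation}\label{eq:SnPsi}
S_n=q^{-dmn^2/2}(z_1\cdots z_m)^{-dn}\,\Psi_{mn}(A,u).
\end{equation}

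Call $(\Psi_N)$ a \defn{theta sequence of degree $d$} if, with $\varepsilon$ and $B$ as in the theorem,
\begin{equation}\label{eq:thetaseq}
\Psi_N=\sum_{\bs\nu\in\Z_0^d}\varepsilon(\bs\nu)q^{B(\bs\nu)}\ee_{N+\nu_1}\cdots\ee_{N+\nu_d}\qquad\text{for all }N.
\end{equation}
Substituting a theta sequence of degree $d'$ for $(\ee_j)$ gives one of degree $dd'$. Indeed, the new indices $\nu_i+\nu'_{ij}$ run once over the vectors of $\Z_0^{d\times d'}$ whose row sums are divisible by $d'$, and these form a sublattice of finite index.

We show, by induction on $\delta$ and for all finite fields at once, that $\Psi_N(A,u)$ is a theta sequence of degree $d$. If $d=1$, then $A=k[[u]]$ and $\Psi_N=q^{N^2/2}\Fl_1/(q)_N=\ee_N$. Otherwise $Y\neq0$ in $A$. Write $\dim A/YA=D\ell$ and $d=Db$ with $\gcd(\ell,b)=1$. Choose integers with $\alpha b+\alpha'\ell=1$, and put
\[
s:=u^\alpha Y^{\alpha'},\qquad\omega:=u^\ell/Y^b.
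\]
Let $A'\subseteq\cO_E$ be the closed $k$-algebra generated by $s$ and $\omega^{\pm1}$. If $c\in\cO_E$ is the constant congruent to $\omega$, then $A'=k'[[s,\omega-c]]$ is a plane branch over $k'=k(c)$, and $\dim_kA'/sA'=D$. It is obtained from $A$ by the blow-ups that follow the Euclidean algorithm for $(\ell,b)$. Their multiplicities are $Dm_i$, where $\sum m_i^2=\ell b$ and $\sum m_i=\ell+b-1$. Therefore
\begin{equation}\label{eq:noether}
\dim_kA'/A=\sum_i\binom{Dm_i}2=\frac{D^2\ell b-D(\ell+b-1)}2.
\end{equation}

Multiplication by $u$ on $E^N$ is a pure element of $G_{DN\ell}$ with centralizer $\GL_N(E)$. The sum in $\Psi_N(A,u)$ is the orbital integral of $\phi$ at this element. In \eqref{eq:transfer}, the expression $|\cP|^{-1}\int_{\cP\tau}$ becomes a sum, weighted by $1/\vol\Aut$, over the classes of decreasing lattice chains $(V^i)$ in $E^N$ with $YV^i=V^{i+\ell}$ and $uV^i=V^{i+b}$. These are exactly the chains $s^iV^0$ with $V^0$ an $A'$-lattice, and $\bar g$ is the action of $\omega$ on $V^0/sV^0$. Its stable flags are the chains of $A'$-lattices between $sV^0$ and $V^0$. Using \eqref{eq:noether} to collect the powers of $q$, we get
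\begin{equation}\label{eq:cable}
\Psi_N(A,u)=q^{-D\ell N^2/2}\,\sigma\bigl(\Psi_N(A',s)\bigr).
\end{equation}

Either $D=1$, or \eqref{eq:noether} is positive. In both cases the claim is known for $A'$ over $k'$. Put $r=[k':k]$ and $\zeta=e^{2\pi i/r}$. Measuring dimensions over $k$ replaces each $z_i$ by $z_i^r$. Comparing coefficients in $\prod_i(w^rz_i^r;q^r)_\infty=\prod_{j=1}^r\mathcal E(\zeta^jw)$ gives
\begin{equation}\label{eq:extension}
\ee_N(z_1^r,z_2^r,\ldots;q^r)=\sum_{\bs\nu\in\Z_0^r}\prod_{j=1}^r\zeta^{j\nu_j}\ee_{N+\nu_j}.
\end{equation}
Hence $\Psi_N(A',s)$ is a theta sequence of degree $D$. The operation \eqref{eq:cable} adds $\frac\ell2\sum\nu_i^2$ to $B$ and substitutes $\Psi_j^{\ell,b}$ for $\ee_j$. This completes the induction.

Inserting \eqref{eq:thetaseq} and \eqref{eq:ej} into \eqref{eq:SnPsi}, we find that
\[
S_n=\sum_{\substack{(c_{ij})\in\Z_0^{d\times m}\\ c_{ij}\geq-n}}\varepsilon(\bs\nu)q^{B(\bs\nu)}\prod_{i,j}\frac{z_j^{c_{ij}}q^{c_{ij}^2/2}}{(q)_{n+c_{ij}}}.
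\]
The quadratic part of the exponent is positive definite. Dominated convergence and Lemma~\ref{lem:lattice} give \eqref{eq:curves} for positive $\bs z$. Both sides then converge absolutely for all $\bs z$, and they agree.

(3) Complete the square in \eqref{eq:curves}. The sum becomes a rational power of $q$ times a finite combination of theta functions, with rational characteristics, of one positive definite lattice of rank $md-1$. No monomial in $\bs z$ appears, because the centre of the quadratic polynomial is invariant under permutations of the columns. These theta functions have weight $(md-1)/2$, which is the weight of $\eta(\tau)^{md-1}$. This proves (3) for irreducible $\varphi$, and (1) gives the general case.
\end{proof}

\subsection{The Weyl--Kac quotient}

\begin{proposition}\label{prop:character}
Let $\varphi=u^\ell-Y^b$, where $\gcd(\ell,b)=1$ and $a=m\ell\geq2$. Take $\xi$ and $\kappa$ from \eqref{eq:xikappa}. Then $S_n$ is the sum in Proposition~\ref{prop:cylinder}, restricted to tuples of partitions with at most $mn$ parts each. In particular, $(q)_\infty S^{(m)}_\varphi$ is the right side of \eqref{eq:WK}.
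\end{proposition}

\begin{proof}
Put $N=mn$. By \eqref{eq:cable}, we have $\Psi_N(A,u)=\Psi_N^{\ell,b}$. The matrix $T$ permutes the residue classes modulo $\ell$ cyclically. So Lemma~\ref{lem:det} identifies $q^{(\ell N^2-N)/2}\Psi_N^{\ell,b}$ with the trace of the $N$th exterior power of $T^\ell$ on the indices $\ell\N$. Expand this trace by the Cauchy--Binet formula, writing the $j$th set of indices as $\{\ell(\pi_i^{jm}+N-i)-jb\}_{1\leq i\leq N}$. The Jacobi--Trudi formula gives
\[
q^{(\ell N^2-N)/2}\Psi_N^{\ell,b}=q^{bN/2}\sum_\pi\prod_{j=0}^{\ell-1}q^{|\pi^{jm}|+\binom N2-jbN/\ell}\,s_{\pi^{(j+1)m}/\pi^{jm}}(z_1,\ldots,z_m),
\]
where $\pi^{jm}_1\geq\cdots\geq\pi^{jm}_N\geq\lceil jb/\ell\rceil$ and $\pi_i^a=\pi_i^0+b$.

Expand the skew Schur functions in horizontal strips, and put $B_r:=\lceil\lfloor r/m\rfloor b/\ell\rceil$. The sum is now over the integer arrays $(\pi^r_i)$, with $r\in\Z$ and $1\leq i\leq N$, such that
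\[
\pi_i^{r+1}\geq\pi_i^r\geq\pi_{i+1}^{r+1},\qquad\pi_N^r\geq B_r,\qquad\pi_i^{r+a}=\pi_i^r+b.
\]
Set $\lambda_i^{(r)}:=\pi_i^{r+i-1-N}-B_{r-1}$. Since $\kappa_r=r+B_{r-1}$, these conditions say exactly that $\bs\lambda$ is a tuple as in Proposition~\ref{prop:cylinder}, with at most $N$ parts in each partition.

Raising $\pi_i^r$ by $1$ multiplies the weight by $q^{\ind_{m\mid r}}z_r/z_{r+1}=\xi_{r+1}/\xi_r$. This depends only on $r$ modulo $m$, and $m\mid N$. So the weights agree with those of Proposition~\ref{prop:cylinder}, up to the weight of $\bs\lambda=0$, which is the array $\pi_i^r=B_{r+N-i}$. Using $\sum_{j=0}^{\ell-1}(B_{(j+e)m}-jb/\ell)=eb+(\ell-1)/2$, we find that this weight is
$(z_1\cdots z_m)^{bn}q^{N(\ell N+bn-1)/2}$.
It cancels the prefactors here and in \eqref{eq:SnPsi}. Finally, let $n\to\infty$.
\end{proof}

\subsection{The Eulerian series}\label{subsec:sum}

From now on, $R=k[[t^a,t^b]]$.

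\begin{proposition}\label{prop:sum}
For every $m$, with $1/(q)_j=0$ for $j<0$, we have
\[
S_n=\sum_{\bs p,\bs n}\bs y^{-Hp-\nu}q^{\mathcal Q(\bs p,\bs n)}\prod_{j=0}^{m-1}\frac{\Pi(\bs n^j)}{(q)_{n+p_j-n_f^j}}.
\]
Hence $(q)_\infty S_{a,b}^{(m)}=Z_{a,b}^{(m)}$ in $(0,\infty]$.
\end{proposition}

\begin{proof}
A lattice $\Lambda$ generates a graded $k[[t]]$-module $W[[t]]$, where $W=\bigoplus W_j$ is a graded vector space. Write $\dim W_j=N_j=n+p_j$. The part of \eqref{eq:Sn} with a given $\bs p$ is
\[
\frac{\vol\End F}{\vol\Aut W[[t]]}\sum_{\Lambda:\ k[[t]]\Lambda=W[[t]]}\bs y^{[F:\Lambda]}.
\]
Let $\Lambda^0=\bigoplus t^iU_i$ be the module of leading terms of $\Lambda$. The $U_i$ are graded subspaces of $W$ with $U_i\subseteq U_{i+a}\cap U_{i+b}$, and $U_i=W$ for $i\in\Gamma$. So $\dim(U_i\cap W_j)=\hat n_i^j:=n_i^j+N_j\ind_{i\in\Gamma}$ for some $\bs n\in\mathcal C^m$, and $\bs y^{[F:\Lambda]}=\bs y^{-Hp-\nu}$. Proposition~\ref{prop:flags} counts the possible $\Lambda^0$.

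Fix $\Lambda^0$. Let $\mathfrak g_e$ be the space of $k[Y^{\pm1}]$-linear endomorphisms of $W[t^{\pm1}]$ that raise the power of $t$ by $e$, and let $\mathfrak l_e$ be the subspace that preserves $\Lambda^0$. We claim that
\begin{equation}\label{eq:onto}
\operatorname{ad}X:\mathfrak g_e/\mathfrak l_e\longrightarrow\mathfrak g_{e+b}/\mathfrak l_{e+b}
\end{equation}
is onto for $e\geq1$. The residue of the trace pairs $\mathfrak g_{e+b}$ perfectly with $\mathfrak g_{-e-a-b}$, and the annihilator of $\mathfrak l_{e+b}$ is $\mathfrak l_{-e-a-b}$. An element of this space that annihilates the image of \eqref{eq:onto} commutes with $X$ and $Y$, and so with $t$. It maps $W$ into the part of $\Lambda^0$ with negative powers of $t$, which is zero. So it vanishes, which proves the claim.

The graded $k[[Y]]$-lattices with leading terms $\Lambda^0$ are the completions of $(1+\sum_{e\geq1}x_e)\Lambda^0$. Here $x_e$ is a uniquely determined element of a fixed complement of $\mathfrak l_e$ in $\mathfrak g_e$, in degree $0$ modulo $m$. Such a lattice is $X$-stable exactly when, for each $e$, the class of $[X,x_e]$ modulo $\mathfrak l_{e+b}$ equals a certain expression in $x_1,\ldots,x_{e-1}$. By the claim, $x_e$ then ranges over an affine space of dimension
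\[
\mathcal D_e:=\sum_{j-j'\equiv e\ (m)}\ \sum_i(\hat n_i^j-\hat n_{i-a}^j)(\hat n^{j'}_{i+e+b}-\hat n^{j'}_{i+e}).
\]
Indeed, $\Lambda^0$ has $\hat n_i^j-\hat n_{i-a}^j$ generators over $k[Y]$ in $t^iW_j$, and each contributes $N_{j'}-\hat n^{j'}_{i+e}$ to the dimension of the source of \eqref{eq:onto} and $N_{j'}-\hat n^{j'}_{i+e+b}$ to that of the target. The exponent in Proposition~\ref{prop:flags} supplies $\mathcal D_0$. With $\mathcal D(\bs n):=\sum_{e\geq0}\mathcal D_e$, the number of lattices of type $\bs n$ is therefore
\[
Q^{\mathcal D(\bs n)}\prod_j\frac{(q)_{N_j}}{(q)_{N_j-n_f^j}}\Pi(\bs n^j).
\]

The difference $\ind_{i\in\Gamma}-\ind_{i-a\in\Gamma}$ is the indicator of $\{0,b,\ldots,(a-1)b\}$, and the same holds with $a$ and $b$ interchanged. So the terms of $\mathcal D_e$ that are linear in $\bs n$ telescope to $\sum_{j-j'\equiv e}(N_{j'}n^j_{f-e}-N_jn_e^{j'})$. Summing over $e$ gives
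\[
\mathcal D(0)-\mathcal D(\bs n)=\mathcal Q(\bs p,\bs n)-\langle Hp\bar p\rangle.
\]
The lattices of type $0$ form one orbit, that of $R\otimes W$. By \eqref{eq:volEnd}, this gives
\[
\frac{Q^{\mathcal D(0)}\vol\End F}{\vol\Aut W[[t]]}=\frac{\vol\End F}{\vol\Aut(R\otimes W)}=\frac{q^{\langle Hp\bar p\rangle}}{\prod_j(q)_{N_j}}.
\]
The formula for $S_n$ follows. Monotone convergence gives the last assertion.
\end{proof}

\subsection{The exceptional family}

\begin{proposition}\label{prop:exceptional}
For odd $b>1$, we have $(q)_\infty S_{2,b}^{(4)}=P_{2,b}^{(4)}$.
\end{proposition}

\begin{proof}
Here $Y=t^2$ and $X=t^b$. Apply the graded Smith normal form over $k[[Y]]$ to $X:\Lambda^{\rm even}\to\Lambda^{\rm odd}$. It shows that every lattice is a direct sum of the pairwise nonisomorphic lattices
\[
I_{r,\epsilon}:=k[[Y]]t^{2\epsilon}+k[[Y]]t^{2\epsilon+b-2r}\qquad(0\leq r\leq b,\ \epsilon\in\{0,1\}).
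\]
Let $\mu_{r,\epsilon}$ be the multiplicities, which sum to $4n$. Then $\vol\Aut\Lambda=\vol\End\Lambda\prod(q)_{\mu_{r,\epsilon}}$. The space $\Hom(I_{r,\epsilon},I_{r',\epsilon'})$ has volume $q^{\lceil(\epsilon'-\epsilon+\max(0,r-r'))/2\rceil}$. So each unordered pair of summands contributes
\[
\tfrac12\bigl(|r-r'|+\ind_{\epsilon\neq\epsilon'}+\ind_{\epsilon-r\not\equiv\epsilon'-r'\ (2)}\bigr)
\]
to the exponent of $q$ in $\vol\End\Lambda$. For $1\leq s\leq b$, put
\[
c_s:=\sum_{r\geq s}(\mu_{r,0}+\mu_{r,1})-2n,\qquad e_0:=\sum_r\mu_{r,0}-2n,\qquad e_1:=\sum_r\mu_{r,\,r\bmod2}-2n.
\]
These vanish for $F$. Summing over pairs gives $\vol\End F/\vol\End\Lambda=q^{(e_0^2+e_1^2+\sum c_s^2)/2}$. If $[F:\Lambda]=\bs d$, then the dimensions of $\Lambda/Y\Lambda$ and $\Lambda^{\rm odd}/X\Lambda^{\rm even}$ show that
\[
e_0=d_2-d_0,\qquad e_1=\pm(d_1-d_3),\qquad\textstyle\sum c_s=d_0-d_1+d_2-d_3,
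\]
with a sign that depends only on $b$.

Fix $\bs c$, $e_0$, $e_1$, and the $\mu_{r,0}$ with $0<r<b$. The four multiplicities with $r\in\{0,b\}$ are then determined, and each is $n$ plus a constant. They are integers exactly when $e_0+e_1+\sum c_s$ is even. Letting $n\to\infty$ in \eqref{eq:Sn}, we obtain \eqref{eq:P4} with $G_b(v)$ replaced by the convergent series
\[
\widetilde G(v):=\sum_{\substack{\bs c\in\Z^b\\ c_1\geq\cdots\geq c_b}}\ \prod_{s=1}^bv^{c_s}q^{c_s^2/2}\prod_{s=1}^{b-1}\frac{\mathsf g_{c_s-c_{s+1}}}{(q)_{c_s-c_{s+1}}}.
\]

It suffices to prove $\widetilde G(v)=G_b(v)$ for $|v|=1$ and $v^2\neq1$. In Proposition~\ref{prop:Littlewood}, take the $2n$ variables $x_i=vq^i$ with $i\in\Z+\frac12$ and $|i|<n$, and divide by $v^{bn}q^{-bn^2/2}$. On the left, put $\lambda_s'=n+c_s$. By the principal specialization of $P_\lambda$ \cite[III.2, Ex.~1]{Mac}, this side tends to $\widetilde G(v)/(q)_\infty$. On the right, a term vanishes if $\epsilon_i=1$ and $\epsilon_{i+1}=-1$ for some $i$. The remaining terms have $\epsilon_i=-1$ exactly for $i<r$, and they sum to
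\[
\sum_{r=-n}^nv^{br}q^{br^2/2}\qbinom{2n}{n+r}_q\mathcal A_{n-r}(vq^r)\mathcal A_{n+r}(q^{-r}/v),
\qquad
\mathcal A_j(v):=\frac{(-vq^{1/2};q)_j(v^2q^{j+1};q)_j}{(vq^{1/2};q)_j(v^2q^2;q^2)_j}.
\]
The factors $\mathcal A$ that occur here are bounded uniformly in $n$ and $r$. Hence
\[
\widetilde G(v)=\sum_{r\in\Z}v^{br}q^{br^2/2}\,\frac{\vartheta(vq^r)\,(1-v^2q^{2r})}{\vartheta(-vq^r)\,\theta(v^2q^{2r};q^2)}.
\]
The relation $\theta(xq^r;q)=(-x)^{-r}q^{-\binom r2}\theta(x;q)$ turns this into \eqref{eq:Gb}.
\end{proof}

\subsection{Divergence and the end of the proof}

For a finite $\Z$-graded $R$-module $M$ with Hilbert series $\hh_M$, put
\[
\chi(M):=\frac1m\sum_{\zeta^m=1,\ \zeta\neq1}\frac{|\hh_M(\zeta)|^2}{H(\zeta)}.
\]

\begin{lemma}\label{lem:criterion}
Suppose that $S_{a,b}^{(m)}(1,\ldots,1)<\infty$. Then $\operatorname{Re}H(\zeta)>0$ for every $m$th root of unity $\zeta\neq1$. Moreover, $\dim\End M>\chi(M)$ for every $M$ whose first syzygy is not free.
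\end{lemma}

\begin{proof}
Take a $\Z$-graded presentation $0\to\Lambda\to F_0\to M\to0$ with $F_0$ free, and take $\bs p\in\Z_0^m$. Put $\mathsf D_0=\Lambda-F_0$ and $\mathsf D=\mathsf D_0+\sum p_j\,t^jR$. Assume that $\Lambda$ is not free, or that $F_0=0$ and $\bs p\neq0$. Given $J$, we can choose $n$ and the $\Z$-grading of $F$ so that $F+j\mathsf D$ is a lattice for $0\leq j\leq J$. These lattices are pairwise nonisomorphic by the Krull--Schmidt theorem. If $\langle\hh(\mathsf D,\mathsf D)\rangle\leq0$, then by \eqref{eq:volEnd} each contributes at least $1$ to $S_n$, and $S=\infty$. Therefore
\begin{equation}\label{eq:positive}
0<\langle\hh(\mathsf D,\mathsf D)\rangle=\langle\hh(\mathsf D_0,\mathsf D_0)\rangle+\langle Hp\bar p-\bar p\,\hh_M+t^fp\,\bar\hh_M\rangle.
\end{equation}

For $F_0=0$, this says that the rational quadratic form $\frac1m\sum_{\zeta\neq1}\operatorname{Re}H(\zeta)|p(\zeta)|^2$ is positive definite. This is the first assertion. For the second, note that
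\[
\langle\hh(\mathsf D_0,\mathsf D_0)\rangle=\dim\frac{\End F_0}{\Hom(F_0,\Lambda)}-\dim\frac{\Hom(\Lambda,F_0)}{\End\Lambda}\leq\dim\End M,
\]
because restriction maps the first quotient to the second with kernel $\End M$. Replacing $M$ by $M^{\oplus c}$ multiplies both sides of the desired inequality by $c^2$. So we may choose an integral $\bs p$ with $p(\zeta)=\hh_M(\zeta)/H(\zeta)$ for all $\zeta\neq1$. Since $t^f\bar H=-H$, the last term of \eqref{eq:positive} is then $-\chi(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $m\mid a$ or $(a,m)=(2,4)$. Propositions~\ref{prop:character}, \ref{prop:sum} and~\ref{prop:exceptional} give finiteness and (2) for positive $\bs y$. The coefficients are nonnegative, so absolute convergence and (2) follow for all $\bs y$. The finite formulas for $S_n$ are rational in $q^{1/2}$ and agree for infinitely many $q$. So they agree identically, and the same limits give $Z_{a,b}^{(m)}=P_{a,b}^{(m)}$ for all $0<q<1$.

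For $m\mid a$, part (3) is a case of Theorem~\ref{thm:curves}. In \eqref{eq:Gb}, the sum is $vq^{-1/2L}$ times a difference of two unary theta functions. The prefactor is $v^{-1}$ times a theta quotient of weight $0$, up to a power of $q$. So the two terms of \eqref{eq:P4} have weight $0$, the same index, and the same normalizing power of $q$. They are holomorphic because $G_b=\widetilde G$. This proves (3).

It remains to prove necessity in (1). Assume that the count is finite. If there were primes $p_1\mid\gcd(a,m)$ and $p_2\mid\gcd(b,m)$, then $H$ would vanish at a root of unity of order $p_1p_2$, contrary to Lemma~\ref{lem:criterion}. So we may assume that $\gcd(b,m)=1$ and $m\nmid a$. Put $g=\gcd(a,m)$, $e=m/g\geq2$, and $x=t^b$. Choose $1\leq\beta<e$ with $\beta b\equiv1\pmod e$. At the $m$th roots of unity with $t^g\neq1$, we have
\begin{equation}\label{eq:invH}
1/H=(1-x)(1+x^a+\cdots+x^{(\beta-1)a}).
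\end{equation}
Hence, if $\hh_M$ vanishes at the $g$th roots of unity other than $1$, then
\begin{equation}\label{eq:chi}
\chi(M)=\bigl\langle\hh_M\bar\hh_M(1-x)(1+x^a+\cdots+x^{(\beta-1)a})\bigr\rangle\in\Z.
\end{equation}

For $0<j-i<a$, let $[i,j)$ denote the module $X^ik[X]/X^jk[X]$, on which $Y$ acts as $0$. Its Hilbert series is $x^i+\cdots+x^{j-1}$. Its syzygy is a shift of the nonprincipal ideal $(Y,X^{j-i})$. Each module $M$ below satisfies the hypothesis of \eqref{eq:chi}. It also has dimension at most $1$ in each degree modulo $m$, so $\dim\End M$ is its number of summands.

\emph{Case $g<a$.} Take $M=[0,g)$. Then $\chi(M)$ is an integer, and it is positive because $\operatorname{Re}H(\zeta)>0$. So $\chi(M)\geq1=\dim\End M$, a contradiction.

\emph{Case $g=a$ and $e\geq3$.} At $x=\exp(2\pi i(1-e)/m)$, the right side of \eqref{eq:invH} has argument
\[
\frac\pi2+\frac\pi e\Bigl(\beta-1-\frac{e-1}a\Bigr).
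\]
If $2\beta>e$, this lies in $[\pi/2,3\pi/2)$, contrary to Lemma~\ref{lem:criterion}. As $\gcd(\beta,e)=1$, we conclude that $2\beta<e$. Take $M=[0,1)\oplus[\beta a+1,\beta a+a)$. The terms of $\hh_M\bar\hh_M(1-x)$ that are powers of $x^a$ sum to $2-x^{(\beta+1)a}-x^{-\beta a}$. So \eqref{eq:chi} gives $\chi(M)=2=\dim\End M$, a contradiction.

\emph{Case $g=a\geq3$ and $e=2$.} Here $\beta=1$. Take $M=[0,1)\oplus[2,a)\oplus[a+1,a+2)$. The three intervals are pairwise nonadjacent modulo $2a$. So $\chi(M)=\langle\hh_M\bar\hh_M(1-x)\rangle=3=\dim\End M$, a contradiction.

Only $g=a=2$ and $e=2$ remain, that is, $(a,m)=(2,4)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
The specialization is $z_i=q^{-i/m}$ for $1\leq i\leq m$. It makes every ratio $\xi_{r+1}/\xi_r$ equal to $q^{1/m}$, so the product in Proposition~\ref{prop:cylinder} applies. Modulo $L$, we have
$\ell\kappa_{jm+i}\equiv\ell i+(\ell\lceil jL/\ell\rceil-jL)$,
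and the last term runs over $0,\ldots,\ell-1$ as $j$ does. So $\ell\kappa_1,\ldots,\ell\kappa_a$ fill $a$ consecutive classes modulo $L$. For $L\nmid i$, the number of ordered pairs $(r,s)$ with $\kappa_s-\kappa_r\equiv i$ is therefore $a-\min\{a,b,\dist(\ell i,L\Z)\}$. Comparing the exponents of $1-q^{i/m}$ gives the formula.
\end{proof}

\end{document}
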